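\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Os}{\mathcal{O}_{*}}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal decay of stochastic boundary layers]{A Short Proof of the Optimal Decay of Boundary Layers in Stochastic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella, Fischer, Josien, and Raithel have shown that, for a random elliptic operator with a spectral gap in dimension $d\geq 3$, the gradient of the half-space boundary layer corrector decays like the distance to the boundary to the power $-d/2+\delta$. We give a short proof of this theorem, which also removes the loss $\delta$. The expected normal flux of the boundary layer vanishes, so its energy is controlled by its variance alone. The variance is then estimated by deterministic elliptic regularity. From homogenization theory we need only two standard whole-space results. We also give a direct proof of the error estimate for oversampled representative volume elements that was deduced from the decay theorem.
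\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the whole space, the homogenization of an elliptic operator $-\nabla\cdot a(\tfrac{\cdot}{\eps})\nabla$ with stationary and rapidly decorrelating coefficients is understood with optimal rates \cite{AKM,GNO21,GO17}. The theory is organized around the correctors $\phi_i$, which solve
\begin{equation}\label{corrector}
-\nabla\cdot a(e_i+\nabla\phi_i)=0\qquad\text{in }\R^d
\end{equation}
and can be chosen stationary if $d\geq3$. Correctors ignore boundary conditions. On the half-space $\HH:=\{x\in\R^d:x_1>0\}$, the resulting mismatch is described by the \emph{boundary layer corrector} $\theta_i^\eps$, which solves
\begin{equation}\label{theta}
-\nabla\cdot a(\tfrac{\cdot}{\eps})\nabla\theta_i^\eps=0\quad\text{in }\HH,
\qquad
\theta_i^\eps=\phi_i(\tfrac{\cdot}{\eps})\quad\text{on }\partial\HH .
\end{equation}
This paper gives a short proof that $\nabla\theta_i^\eps$ decays away from $\partial\HH$ at the rate of the central limit theorem.

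\medskip\noindent
\textbf{Boundary layers in periodic media.}
For periodic coefficients and a rational normal, the gradient of the boundary layer decays exponentially; see Tartar's lemma in \cite{Lions} and the work of Allaire and Amar \cite{AA}. For Diophantine normals, G\'erard-Varet and Masmoudi \cite{GM} obtained decay faster than any power. Such results rest on estimates of Saint-Venant type. The average flux through a hyperplane parallel to the boundary vanishes. The energy beyond that hyperplane is therefore controlled by the oscillation of the solution on it, and a Poincar\'e inequality in the tangential variables closes the estimate.

\medskip\noindent
\textbf{Boundary layers in random media.}
In the random case there is no such Poincar\'e inequality. Fischer and Raithel \cite{FR} constructed half-space correctors and proved a Liouville principle. The decay estimate
\begin{equation}\label{old}
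|\eps\nabla\theta_i^\eps(x)|\leq\mathcal C(a,x)\Big(1+\frac{x_1}{\eps}\Big)^{-\frac d2+\delta},\qquad\delta>0,
\end{equation}
with stretched exponential moments for $\mathcal C$, is the main theorem of Bella, Fischer, Josien, and Raithel \cite[Theorem~1]{BFJR}. Their proof improves a suboptimal rate by almost one order at a time. In each round, the norm of $\nabla\theta_i^\eps$ is reduced to finitely many linear functionals on a range of scales. The fluctuations of these functionals are bounded by the spectral gap inequality, and their expectations by a two-scale expansion of a dual problem. The initial rate, the boundary regularity estimates and the weighted Meyers estimates that this requires come from \cite{FR} and from the companion paper \cite{BFJR2}. Wang and Xu \cite{WX} have carried the same scheme over to systems on smooth bounded domains. For $d\geq3$ their pointwise estimate also has a loss in the exponent.

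\medskip\noindent
\textbf{A Saint-Venant estimate for the random boundary layer.}
We return to the periodic argument and let the spectral gap inequality play the role of the tangential Poincar\'e inequality. The \emph{expected} normal flux vanishes, and so the expected energy is controlled by the \emph{variance} of $\theta_i^\eps$. It is then enough to estimate the fluctuations of the values of $\theta_i^\eps$. For this, classical deterministic bounds on Green's functions suffice.

The reduction to linear functionals, the two-scale expansion, the weighted Meyers estimates and the large-scale regularity theory at the boundary all drop out, and \eqref{old} is obtained with $\delta=0$. No result of \cite{BFJR,BFJR2,FR,WX} is used. From homogenization theory we take the whole-space corrector bound and the interior mean-value property, both of which are also inputs of \cite{BFJR}. Our argument is tied to the setting of \eqref{old}, a scalar equation on a half-space. In particular, it does not replace the estimates on curved domains in \cite[Proposition~7]{BFJR} and \cite{WX}.

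\medskip\noindent
\textbf{The representative volume element method.}
In \cite[Theorem~2]{BFJR}, the estimate \eqref{old} is applied to bound the error of a representative volume element (RVE) formula with oversampling. We show that this bound follows directly from a known identity for the homogenization commutator \cite{DGO,DO}. That part of the paper plays no role in the proof of the decay estimate.

\medskip\noindent
\textbf{Notation.}
We write $x^\perp:=x_1$, $B_r:=B_r(0)$ and $B_r^+:=B_r\cap\HH$. The transpose of $a$ is $a^*$. The space $H^1_\loc(\HH)$ consists of the functions that lie in $H^1(B_r^+)$ for every $r$. For $U\in\{\R^d,\HH\}$, let $\dot H^1_0(U)\subset L^{2d/(d-2)}(U)$ be the closure of $C_c^\infty(U)$ in the norm $\|\nabla\cdot\|_{L^2}$. Functions vanishing on $\partial\HH$ are extended by zero. We set
\[
N_\gamma(f):=\sup_y\,(1+|y|)^{-\gamma}|f(y)|,
\]
and say that $f$ \emph{grows slowly} if $N_\gamma(f)<\infty$ for every $\gamma>0$.

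Unless stated otherwise, constants $C$ and those implied by $\lesssim$ depend only on the parameters $d,\lambda,\alpha,\nu$ of Section~\ref{setting}. The expectation is $\en{\cdot}$, and $\|X\|_q:=\en{|X|^q}^{1/q}$. For a random variable $X$ and $s>0$,
\[
X=\Os(s)\qquad\text{means}\qquad\|X\|_q\leq Cq^Cs\quad\text{for all }q\geq1 .
\]
By the exponential series, this is equivalent to $\en{\exp((|X|/s)^{1/C}/C)}\leq2$ with a different $C$. The inequalities of H\"older, Minkowski and Jensen give the following rules, in which the constants must be uniform in $k$ and $y$:
\begin{itemize}
\item $\Os(s)\,\Os(s')=\Os(ss')$ and $\sum_k\Os(s_k)=\Os(\sum_ks_k)$;
\item if $X(y)=\Os(s)$ for all $y\in A$, then $(\fint_A|X|^r)^{1/r}=\Os(s)$ for each fixed $r\in[1,\infty)$.
\end{itemize}

\section{Main results and strategy}

We first fix the assumptions, then state the two results, and finally outline the proof of the decay estimate.

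\subsection{The setting}\label{setting}
Let $d\geq3$, and let $\en{\cdot}$ be an ensemble of coefficient fields $a:\R^d\to\R^{d\times d}$, not necessarily symmetric. Our assumptions are those of \cite{BFJR}.
\begin{itemize}
\item[(A1)] There is $\lambda>0$ such that almost surely $|a(x)\xi|\leq|\xi|$ and $\xi\cdot a(x)\xi\geq\lambda|\xi|^2$ for all $\xi\in\R^d$ and almost all $x$.
\item[(A2)] For every $z\in\R^d$, the fields $a$ and $a(\cdot+z)$ have the same law.
\item[(A3)] Every random variable $F=F(a)$ satisfies
\[
\en{(F-\en F)^2}\leq\Big\langle\int_{\R^d}\Big(\sup_b\,\limsup_{h\to0}\frac{F(a+hb)-F(a)}{h}\Big)^2dz\Big\rangle,
\]
where the supremum is over matrix fields $b$ supported in $B_1(z)$ with $\|b\|_{L^\infty}\leq1$.
\item[(A4)] There are $\alpha\in(0,1]$ and $\nu>0$ such that the $\alpha$-H\"older seminorm of $a$ on $B_1$ satisfies $\en{\exp(\nu[a]_{\alpha,B_1}^\nu)}\leq2$.
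\end{itemize}

\subsection{Theorem \ref{thm1}: Decay of the boundary layer without loss}
The following statement contains \cite[Theorem~1]{BFJR}.

\begin{theorem}\label{thm1}
Let $d\geq3$, $i\in\{1,\dots,d\}$ and $\eps>0$, and assume (A1)--(A4). Almost surely, \eqref{theta} has exactly one weak solution $\theta_i^\eps\in H^1_\loc(\HH)$ with
\begin{equation}\label{class}
\lim_{r\to\infty}\fint_{B_r^+}|\nabla\theta_i^\eps|^2=0 .
\end{equation}
There are a constant $C=C(d,\lambda,\alpha,\nu)$ and a random field $\mathcal C(a,x)$, stationary under shifts parallel to $\partial\HH$, such that for all $x\in\HH$
\begin{equation}\label{main}
|\eps\nabla\theta_i^\eps(x)|\leq\mathcal C(a,x)\Big(1+\frac{x^\perp}{\eps}\Big)^{-\frac d2},
\qquad
\Big\langle\exp\Big(\frac{\mathcal C(a,x)^{1/C}}{C}\Big)\Big\rangle\leq2 .
\end{equation}
\end{theorem}

\subsection{Theorem \ref{thm2}: The RVE method with oversampling}
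The second statement is \cite[Theorem~2]{BFJR}, written in units with $\eps=1$. We list the dependence of the constant on the oversampling parameter, which is left implicit there. The effective coefficient is defined by $\bar ae_i:=\en{a(e_i+\nabla\phi_i)}$.

\begin{theorem}\label{thm2}
Let $d\geq3$ and assume (A1)--(A4). Let $L\geq1$, $\kappa\in(0,\frac14]$ and $\delta>0$, and put $Q:=[\kappa L,(1-\kappa)L]^d$ and $\mu:=\min\{\frac d2,2\}$. Let $\phi_i^L\in H^1_0((0,L)^d)$ solve $-\nabla\cdot a(e_i+\nabla\phi_i^L)=0$. There is $C=C(d,\lambda,\alpha,\nu,\kappa,\delta)$ such that, for $0<s\leq L^{\mu-\delta}$, the following holds with probability at least $1-2\exp(-s^{1/C}/C)$. The equations
\begin{equation}\label{RVE}
\bar a^L\fint_Q(e_i+\nabla\phi_i^L)=\fint_Qa(e_i+\nabla\phi_i^L),\qquad1\leq i\leq d,
\end{equation}
determine a unique matrix $\bar a^L$, and $|\bar a^L-\bar a|\leq sL^{-\mu+\delta}$.
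\end{theorem}

\subsection{Strategy}
Let $\eps=1$, and suppose that $\nabla\theta_i$ is known to be of size $t^{-n}$ at distance $t$ from the boundary. By the spectral gap inequality, $\theta_i$ then deviates from its mean by $t^{-n}+t^{1-d/2}$. By the Saint-Venant estimate, the mean varies by no more than this across a ball of radius $t/2$. The oscillation of $\theta_i$ on the ball is thus of the same size, and the interior Lipschitz estimate bounds $\nabla\theta_i$ by $t^{-n-1}+t^{-d/2}$.

The idea of gaining one order per step, the splitting into fluctuation and mean, and the comparison of the half-space and whole-space dual problems are taken from \cite{BFJR}. The combination of a spectral gap with Meyers' estimate goes back to Naddaf and Spencer \cite{NS}, and the use of Green's function bounds on dyadic annuli to Gloria and Otto \cite{GO11,GO17}. The results that we use without proof are stated in Appendix~\ref{app} as (R1)--(R4), (W1) and (W2).

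\section{Arguments for the decay estimate}

Since $\theta_i^\eps(x)=\theta_i^1(x/\eps)$, we take $\eps=1$ from now on. We assume (A1)--(A4), fix $i$, and write $e,\phi,\theta$ for $e_i,\phi_i,\theta_i^1$.

\subsection{Proof of Theorem \ref{thm1}}
For $n\in[\frac12,\frac d2]$, consider the statement
\begin{equation}\tag{$\mathrm D_n$}\label{Dn}
\nabla\theta(x)=\Os\big((1+x^\perp)^{-n}\big)\qquad\text{for all }x\in\HH .
\end{equation}
We argue by induction on $n$, using the following two propositions.

\begin{proposition}\label{start}
Almost surely, \eqref{theta} has exactly one solution $\theta$ satisfying \eqref{class}. It grows slowly and is stationary under shifts parallel to $\partial\HH$. Moreover, $\theta(x)=\Os((1+x^\perp)^{1/2})$, and $(\mathrm D_{1/2})$ holds.
\end{proposition}

\begin{proposition}\label{step}
\eqref{Dn} implies $(\mathrm D_{n'})$ with $n'=\min\{n+1,\frac d2\}$.
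\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition~\ref{start} and $\lfloor d/2\rfloor$ applications of Proposition~\ref{step} give $(\mathrm D_{d/2})$. Hence the tangentially stationary field $\mathcal C(a,x):=(1+x^\perp)^{d/2}|\nabla\theta(x)|$ is $\Os(1)$, which is \eqref{main}.
\end{proof}

\subsection{Argument for Proposition \ref{step}: Gaining one order of decay}
By tangential stationarity, $\en{\theta(x)}=m(x^\perp)$ for a function $m$ of one variable. We estimate $\theta-m$ and the increments of $m$ separately.

\begin{proposition}\label{fluct}
If \eqref{Dn} holds, then for $t=x^\perp\geq2$
\[
\theta(x)-m(t)=\Os\big(t^{-n}+t^{1-\frac d2}\big).
\]
\end{proposition}

\begin{proposition}\label{mean}
For $t>0$ and $|s-t|\leq t/2$,
\[
|m(s)-m(t)|\lesssim\sup_{t/4\leq y^\perp\leq2t}\|\theta(y)-m(y^\perp)\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{step}]
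For $t:=x^\perp\leq8$, the claim is contained in \eqref{Dn}. For $t\geq8$, Propositions~\ref{fluct} and~\ref{mean} give
\[
\theta(y)-m(t)=\Os\big(t^{-n}+t^{1-\frac d2}\big)\qquad\text{for all }y\in B_{t/2}(x).
\]
Apply the interior Lipschitz estimate \eqref{lip} to the $a$-harmonic function $\theta-m(t)$ on this ball. The result is $\nabla\theta(x)=\Os(t^{-n-1}+t^{-d/2})$.
\end{proof}

Propositions~\ref{start}, \ref{fluct} and~\ref{mean} are proved in the next three sections.

\section{Argument for Proposition \ref{start}: Construction of the boundary layer}

We begin with a deterministic lemma. The exponent $\beta\in(0,1)$ is that of the H\"older estimate \eqref{holder}.

\begin{lemma}\label{extension}
Let $a$ be bounded and uniformly elliptic, and let $f\in H^1_\loc(\R^d)$ grow slowly. There is exactly one slowly growing $a$-harmonic function $u\in H^1_\loc(\HH)$ with $u=f$ on $\partial\HH$. It satisfies $N_\gamma(u)\lesssim_\gamma N_\gamma(f)$ for $0<\gamma<\beta$.
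\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\zeta_k)_{k\geq0}$ such that $\zeta_k$ is supported in $B_{2^{k+1}}$ and, for $k\geq1$, vanishes on $B_{2^{k-1}}$. Let $u_k\in\zeta_kf+\dot H^1_0(\HH)$ be $a$-harmonic in $\HH$. The maximum principle gives $|u_k|\lesssim2^{k\gamma}N_\gamma(f)$. For $k\geq1$, the function $u_k$ vanishes on $\partial\HH\cap B_{2^{k-1}}$. Using \eqref{holder} at the origin, we obtain for all $k\geq0$
\[
|u_k(y)|\lesssim2^{k\gamma}N_\gamma(f)\min\big\{1,\,2^{-k\beta}(1+|y|)^\beta\big\}.
\]
The sum of the right-hand sides is $\lesssim_\gamma N_\gamma(f)(1+|y|)^\gamma$. By Caccioppoli's inequality, $u:=\sum_ku_k$ also converges in $H^1_\loc(\HH)$, so it is a solution with the stated bound.

If $v$ is the difference of two slowly growing solutions, then \eqref{holder} gives $|v(y)|\lesssim(|y|/r)^\beta r^\gamma N_\gamma(v)$ for all large $r$. Thus $v=0$.
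\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
\textbf{Step 1: Existence and bounds.}
By \eqref{growth}, $\phi$ grows slowly almost surely. Let $\theta$ be its extension from Lemma~\ref{extension}. Since $\phi$ is stationary and the extension is unique, $\theta$ is tangentially stationary. It therefore suffices to prove the bounds at $x=te_1$.

Lemma~\ref{extension} and \eqref{growth} give $N_{1/2}(\theta)\leq N_{\beta/2}(\theta)=\Os(1)$, which contains the bound on $\theta(x)$. For $t\geq2$, the estimate \eqref{lip} on $B_{t/2}(x)$ then yields $\nabla\theta(x)=\Os(t^{-1/2})$. For $t\leq2$, note that $\phi-\theta$ vanishes on $\partial\HH$ and solves $-\nabla\cdot a\nabla(\phi-\theta)=\nabla\cdot ae$. The Schauder estimate (R3), with the radius $\rho(x)$ from \eqref{rho}, gives
\[
|\nabla\theta(x)|\lesssim|\nabla\phi(x)|+\rho(x)^{-1}\sup_{B_3^+}|\phi-\theta|+1=\Os(1).
\]
This proves $(\mathrm D_{1/2})$. In particular, $\en{\fint_{B_r^+}|\nabla\theta|^2}\lesssim r^{-1}\log r$ for $r\geq2$. This is summable over dyadic $r$, so \eqref{class} holds almost surely.

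\smallskip\noindent
\textbf{Step 2: Uniqueness.}
Uniqueness is known from \cite{FR}. For a scalar equation it also follows from a Phragm\'en--Lindel\"of argument, which we include. Let $v$ be the difference of two solutions satisfying \eqref{class}. Poincar\'e's inequality and \eqref{sup} give $\sup_{B_r^+}|v|=o(r)$. By Step~1 for the direction $e_1$, the function $u:=y_1+\phi_1-\theta_1$ is $a$-harmonic in $\HH$, vanishes on $\partial\HH$, and satisfies $\sup_{B_r^+}|u-y_1|=o(r)$.

Fix $\tau>0$ and let $w:=(v-\tau u)_+$. Then $\sup_{B_r}w=o(r)$, and within $B_r$ the function $w$ vanishes outside a slab $\{0<y_1<o(r)\}$. By \eqref{sup}, for all large $r$,
\[
\sup_{B_r}w\leq C\Big(\fint_{B_{2r}}w^2\Big)^{1/2}\leq\frac12\sup_{B_{2r}}w .
\]
Iterating gives $\sup_{B_r}w\leq2^{-k}\sup_{B_{2^kr}}w\to0$ as $k\to\infty$. So $v\leq\tau u$ for every $\tau>0$, and hence $v\leq0$. The same argument applies to $-v$.
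\end{proof}

\section{Argument for Proposition \ref{fluct}: Fluctuations of the boundary layer}\label{secfluct}

We say that $F$ has the derivative $\frac{\partial F}{\partial a}$ if, almost surely,
\[
\frac{d}{dh}\Big|_{h=0}F(a+hb)=\int_{\R^d}\frac{\partial F}{\partial a}:b
\]
for all bounded matrix fields $b$ with compact support. We use (A3) in the following standard form; compare \cite{DG}.

\begin{lemma}\label{SG}
If $F$ has finite moments of all orders and $S:=\|\frac{\partial F}{\partial a}\|_{L^2(\R^d)}=\Os(s)$, then $F-\en F=\Os(s)$.
\end{lemma}

\begin{proof}
We may assume $\en F=0$. By Cauchy--Schwarz, the integral in (A3) is $\lesssim S^2$, so $\|F\|_2\lesssim\|S\|_2$. For $q=4,8,16,\dots$, apply (A3) to $F^{q/2}$ and use H\"older's inequality:
\[
\|F\|_q^q\leq\|F\|_{q/2}^q+Cq^2\|F\|_q^{q-2}\|S\|_q^2 .
\]
Hence $\|F\|_q^2\leq\|F\|_{q/2}^2+Cq^2\|S\|_q^2$. Summing over dyadic exponents gives $\|F\|_q\lesssim q\|S\|_q$.
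\end{proof}

Fix $x$ with $t=x^\perp\geq2$. We apply the lemma to
\[
F:=\fint_{B_1(x)}\theta ,
\]
which has finite moments by Proposition~\ref{start}. Let $G\in\dot H^1_0(\R^d)$ and $G^+\in\dot H^1_0(\HH)$ be the averaged Green's functions, defined by
\[
-\nabla\cdot a^*\nabla G=\frac{\chi_{B_1(x)}}{|B_1|}\quad\text{in }\R^d,
\qquad
-\nabla\cdot a^*\nabla G^+=\frac{\chi_{B_1(x)}}{|B_1|}\quad\text{in }\HH .
\]

\subsection{The derivative with respect to the coefficients}\label{secder}
We first specify $F$ on perturbed fields. For any bounded, uniformly elliptic $a$, equation \eqref{corrector} has at most one slowly growing solution with $\fint_{B_R}\phi\to0$ as $R\to\infty$. Indeed, the difference of two such solutions is constant by \eqref{holder}. Whenever this solution exists, we call it $\phi(a)$ and let $\theta(a)$ be its extension from Lemma~\ref{extension}. Almost surely, these are the functions considered so far.

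Take a realization $a$ for which $\nabla\phi$ and $\nabla\theta$ are bounded on bounded sets. By (A4) and (R3), almost every realization has this property. Let $b$ be bounded with compact support, and put $a_h:=a+hb$ for small $|h|$. Define $w_h\in\dot H^1_0(\R^d)$ and $w_h^+\in\dot H^1_0(\HH)$ by
\begin{align*}
-\nabla\cdot a_h\nabla w_h&=\nabla\cdot b(e+\nabla\phi)&&\text{in }\R^d,\\
-\nabla\cdot a_h\nabla w_h^+&=\nabla\cdot b(e+\nabla\phi-\nabla\theta)&&\text{in }\HH .
\end{align*}
Both functions lie in $L^{2d/(d-2)}$. So their averages over $B_R$ tend to zero, and they are bounded by \eqref{sup}. The function $\phi+hw_h$ solves \eqref{corrector} for $a_h$. The function $\theta+h(w_h-w_h^+)$ is $a_h$-harmonic in $\HH$ and has the same trace on $\partial\HH$. By uniqueness,
\begin{equation}\label{perturb}
\phi(a_h)=\phi+hw_h,\qquad\theta(a_h)=\theta+h(w_h-w_h^+).
\end{equation}
By the energy estimate, $w_h\to w_0$ and $w_h^+\to w_0^+$ in $\dot H^1_0$ as $h\to0$. The derivative of $F$ in the direction $b$ is therefore $\fint_{B_1(x)}(w_0-w_0^+)$. The equations for $G$ and $w_0$ give
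\[
\fint_{B_1(x)}w_0=\int\nabla G\cdot a\nabla w_0=-\int\nabla G\cdot b(e+\nabla\phi),
\]
and likewise $\fint_{B_1(x)}w_0^+=-\int\nabla G^+\cdot b(e+\nabla\phi-\nabla\theta)$. With $\nabla\theta$ extended by zero, we conclude that
\begin{equation}\label{derivative}
\frac{\partial F}{\partial a}=-\nabla(G-G^+)\otimes(e+\nabla\phi)-\nabla G^+\otimes\nabla\theta .
\end{equation}

\subsection{Deterministic bounds on the Green's functions}
Let $B:=B_{t/2}(x)$, $A_0:=B_1(x)$ and $A_k:=B_{2^k}(x)\setminus B_{2^{k-1}}(x)$ for $k\geq1$. With the exponent $p>2$ from (R2), we claim that
\begin{equation}\label{green}
\Big(\fint_{A_k}|\nabla G|^p+|\nabla G^+|^p\Big)^{\frac1p}\lesssim2^{k(1-d)},
\qquad
\Big(\fint_B|\nabla(G-G^+)|^p\Big)^{\frac1p}\lesssim t^{1-d}.
\end{equation}
By (R4) and the maximum principle, $0\leq G^+(y)\leq G(y)\lesssim(1+|y-x|)^{2-d}$. For $k\leq2$, the first bound follows from (R2) with $r=4$. For $k\geq3$, cover $A_k$ by boundedly many balls of radius $2^{k-3}$ centered in $A_k$. Their doubles stay at distance at least $2^{k-2}$ from $x$, so (R2) applies on each of them with $f=0$ and gives the first bound.

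The difference $G-G^+$ is $a^*$-harmonic in $\HH$, and outside $\HH$ it equals $G\lesssim t^{2-d}$. The maximum principle gives $0\leq G-G^+\lesssim t^{2-d}$ everywhere. Now (R2) with $r=t/2$ yields the second bound.

\subsection{Proof of Proposition \ref{fluct}}
Suppose that $(\fint_A|V|^p)^{1/p}\leq K$ almost surely and that $X(y)=\Os(s)$ for all $y\in A$. By H\"older's inequality,
\begin{equation}\label{rule}
\|VX\|_{L^2(A)}\leq|A|^{\frac12}K\Big(\fint_A|X|^{\frac{2p}{p-2}}\Big)^{\frac{p-2}{2p}}=\Os\big(|A|^{\frac12}Ks\big).
\end{equation}
By \eqref{derivative},
\begin{align*}
\Big|\frac{\partial F}{\partial a}\Big|\leq{}&\chi_B|\nabla(G-G^+)|\,|e+\nabla\phi|+\chi_B|\nabla G^+|\,|\nabla\theta|\\
&+\chi_{\R^d\setminus B}\big(|\nabla G|+|\nabla G^+|\big)\big(|e+\nabla\phi|+|\nabla\theta|\big).
\end{align*}
The fields $\nabla\phi$ and $\nabla\theta$ are $\Os(1)$ everywhere, and \eqref{Dn} gives $\nabla\theta=\Os(t^{-n})$ on $B$. We use \eqref{green} and \eqref{rule} on $B$ for the first term, and on each $A_k$ for the other two. Since $d\geq3$,
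\[
\Big\|\frac{\partial F}{\partial a}\Big\|_{L^2(\R^d)}
=\Os\Big(t^{1-\frac d2}+t^{-n}\sum_{k\geq0}2^{k(1-\frac d2)}+\sum_{2^k>t/2}2^{k(1-\frac d2)}\Big)
=\Os\big(t^{-n}+t^{1-\frac d2}\big).
\]
By Lemma~\ref{SG}, $F-\en F$ obeys the same bound. Finally, \eqref{Dn} gives
\[
|\theta(x)-F|\leq\fint_{B_1}\int_0^1|\nabla\theta(x+\tau y)|\,d\tau\,dy=\Os(t^{-n}),
\]
and hence also $|m(t)-\en F|\lesssim t^{-n}$. The proposition follows.\qed

\section{Argument for Proposition \ref{mean}: The variance controls the mean}

In the sense of distributions in $\HH$,
\[
\nabla\cdot(a\nabla\theta)=0,\qquad\nabla\cdot(\theta\,a\nabla\theta)=\nabla\theta\cdot a\nabla\theta .
\]
The moment bounds of Proposition~\ref{start} allow us to take expectations in these identities. By tangential stationarity, all the expectations are functions of $x^\perp$ alone. Denoting the derivative in this variable by a prime, we obtain, as distributions on $(0,\infty)$,
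\[
\en{e_1\cdot a\nabla\theta}'=0,\qquad\en{\theta\,e_1\cdot a\nabla\theta}'=\en{\nabla\theta\cdot a\nabla\theta}.
\]
So the expected normal flux $\en{e_1\cdot a\nabla\theta}$ is constant. It tends to zero at infinity by $(\mathrm D_{1/2})$, and therefore vanishes. We may thus subtract the deterministic function $m$ from $\theta$ in the second identity:
\begin{equation}\label{SV}
\en{(\theta-m)\,e_1\cdot a\nabla\theta}'=\en{\nabla\theta\cdot a\nabla\theta}.
\end{equation}

Choose $\eta\in C_c^\infty((t/4,2t))$ with $\eta=1$ on $[t/2,3t/2]$ and $|\eta'|\lesssim1/t$. Testing \eqref{SV} with $\eta^2$ gives
\[
\lambda\int_0^\infty\eta^2\|\nabla\theta\|_2^2\leq2\int_0^\infty|\eta\eta'|\,\|\theta-m\|_2\,\|\nabla\theta\|_2 .
\]
By Cauchy--Schwarz,
\[
\int_{t/2}^{3t/2}\|\nabla\theta\|_2^2\leq\frac4{\lambda^2}\int_0^\infty|\eta'|^2\|\theta-m\|_2^2\lesssim\frac1t\sup_{[t/4,2t]}\|\theta-m\|_2^2 .
\]
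Since $m(s)-m(t)=\int_t^s\en{\partial_1\theta}$, we have $|m(s)-m(t)|^2\leq t\int_{t/2}^{3t/2}\|\nabla\theta\|_2^2$. This proves Proposition~\ref{mean} and completes the proof of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

In this section constants may also depend on $\kappa$ and $\delta$. It suffices to treat small $\delta$. We may assume $\kappa L\geq1$, since for bounded $L$ the claim is empty once $C$ is large. Let $P$ and $\mathcal R$ be the matrices with columns
\[
Pe_i:=\fint_Q(e_i+\nabla\phi_i^L),\qquad\mathcal Re_i:=\fint_Q(a-\bar a)(e_i+\nabla\phi_i^L).
\]
Then \eqref{RVE} reads $(\bar a^L-\bar a)P=\mathcal R$. We estimate $\mathcal R$ by writing $\phi_i^L=\phi_i-u$.

\smallskip\noindent
\textbf{Step 1: The boundary contribution.}
The function $u$ is $a$-harmonic in $(0,L)^d$ with boundary values $\phi_i$. By the maximum principle and \eqref{growth}, the suprema of $|u|$ and $|\phi_i^L|$ are $\Os(L^\delta)$. The divergence theorem then gives $P-\mathrm{Id}=\Os(L^{\delta-1})$, and \eqref{lip} gives $\nabla u=\Os(L^{\delta-1})$ on $Q$.

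Let $(\phi^*,\sigma^*)$ be the fields of (W1) for $a^*$, whose effective coefficient is $\bar a^*$. Multiply $\nabla\cdot\sigma_j^*=a^*(e_j+\nabla\phi_j^*)-\bar a^*e_j$ by $\nabla u$. Since $u$ is $a$-harmonic and $\sigma_j^*$ is skew-symmetric, we obtain the commutator identity of \cite{DGO,DO},
\[
e_j\cdot(a-\bar a)\nabla u=-\nabla\cdot\big((\phi_j^*a+\sigma_j^*)\nabla u\big).
\]
Test it with $\min\{1,\dist(\cdot,\R^d\setminus Q)\}$. The layer $\Sigma:=\{y\in Q:\dist(y,\partial Q)\leq1\}$ is covered by $CL^{d-1}$ unit balls, so (W1) gives
\[
\Big|\fint_Q(a-\bar a)\nabla u\Big|\lesssim L^{-d}\int_\Sigma(1+|\phi^*|+|\sigma^*|)|\nabla u|=\Os(L^{\delta-2}).
\]

\noindent
\textbf{Step 2: The whole-space contribution.}
This is the usual fluctuation estimate for the corrector. Let $g:=|Q|^{-1}\chi_Qe_j$ and $F:=\int g\cdot(a-\bar a)(e_i+\nabla\phi_i)$, so that $\en F=0$. Let $v\in\dot H^1_0(\R^d)$ solve $-\nabla\cdot a^*\nabla v=\nabla\cdot(a-\bar a)^*g$. As in Section~\ref{secder}, \eqref{perturb} gives
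\[
\frac{\partial F}{\partial a}=(g+\nabla v)\otimes(e_i+\nabla\phi_i).
\]
Put $\omega:=\min\{1+|y|,M\}^\delta$, so that $|\nabla\omega|\leq\delta\omega/|y|$. Testing the equation for $v$ with $\omega^2v$ gives the first of the following bounds, and Hardy's inequality gives the second:
\[
\|\omega\nabla v\|_{L^2}\leq C(d,\lambda)\big(\|\omega g\|_{L^2}+\|v\nabla\omega\|_{L^2}\big),
\qquad
\|v\nabla\omega\|_{L^2}\leq2\delta\|\nabla(\omega v)\|_{L^2}.
\]
For small $\delta$ we absorb the terms containing $v$ and let $M\to\infty$. This gives $\|(1+|y|)^\delta(g+\nabla v)\|_{L^2}\lesssim L^{\delta-d/2}$. Since $N_\delta(e_i+\nabla\phi_i)=\Os(1)$ by \eqref{growth}, Lemma~\ref{SG} yields $F=\Os(L^{\delta-d/2})$.

\smallskip\noindent
\textbf{Step 3: Conclusion.}
We have shown that $\mathcal R=\Os(L^{\delta-\mu})$ and $P-\mathrm{Id}=\Os(L^{\delta-1})$. The conclusion of the theorem holds as soon as $|P-\mathrm{Id}|\leq\frac12$ and $|\mathcal R|\leq\frac s2L^{\delta-\mu}$. Since $s\leq L^2$, Markov's inequality shows that each condition fails with probability at most $2\exp(-s^{1/C}/C)$. The claim follows with a larger $C$, because $\min\{1,4e^{-z}\}\leq2e^{-z/2}$.\qed

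\appendix
\section{Classical regularity and whole-space corrector estimates}\label{app}

\noindent
\textbf{Deterministic estimates.}
Let $a$ be bounded and uniformly elliptic, and let $U\in\{\R^d,\HH\}$. In (R1)--(R3), $u\in H^1(B_{2r}(x))$ vanishes outside $U$ and solves $-\nabla\cdot a\nabla u=\nabla\cdot g+f$ in $B_{2r}(x)\cap U$. Constants and exponents depend only on $d$, on the ellipticity bounds and, in (R3), on $\alpha$.
\begin{itemize}
\item[(R1)] \emph{De Giorgi--Nash--Moser} \cite[Theorems 8.17, 8.22, 8.25, 8.27]{GT}. If $f=0$, then
\begin{equation}\label{sup}
\sup_{B_r(x)}u_+\lesssim\Big(\fint_{B_{2r}(x)}u_+^2\Big)^{1/2}+r\sup_{B_{2r}(x)}|g| .
\end{equation}
There is $\beta\in(0,1)$ such that, if $f=0$ and $g=0$,
\begin{equation}\label{holder}
|u(y)-u(x)|\lesssim\Big(\frac{|y-x|}r\Big)^\beta\sup_{B_{2r}(x)}|u|\qquad\text{for }y\in B_r(x).
\end{equation}
\item[(R2)] \emph{Meyers' estimate} \cite{Meyers}, combined with Caccioppoli's inequality. There is $p>2$ such that, if $g=0$,
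\[
\Big(\fint_{B_r(x)}|\nabla u|^p\Big)^{1/p}\lesssim\frac1r\sup_{B_{2r}(x)}|u|+r\sup_{B_{2r}(x)}|f| .
\]
The case $U=\HH$ reduces to the interior case by odd reflection.
\item[(R3)] \emph{Schauder's estimate} \cite[Theorem 8.32, Corollary 8.36]{GT}, combined with \eqref{sup}. If $f=0$, $x\in U$ and $r^\alpha[a]_{\alpha,B_{2r}(x)}\leq1$, then
\[
|\nabla u(x)|\lesssim\frac1r\Big(\fint_{B_{2r}(x)}u^2\Big)^{1/2}+r^\alpha[g]_{\alpha,B_{2r}(x)},
\]
and $u$ is $C^1$ near $x$ if the right-hand side is finite.
\item[(R4)] \emph{The Green's function bound} \cite[Theorem~1.1]{GW}, applied on an exhausting sequence of balls. The solution $G\in\dot H^1_0(\R^d)$ of $-\nabla\cdot a\nabla G=\chi_{B_1(x)}$ satisfies $0\leq G(y)\lesssim(1+|y-x|)^{2-d}$.
\end{itemize}
The condition on $r$ in (R3) is met by
\begin{equation}\label{rho}
\rho(x):=\tfrac14\big(1+[a]_{\alpha,B_1(x)}\big)^{-1/\alpha},
\end{equation}
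and (A4) implies $\rho(x)^{-1}=\Os(1)$.

\medskip\noindent
\textbf{Whole-space homogenization.}
Let $d\geq3$ and assume (A1)--(A3). We use the following two results.
\begin{itemize}
\item[(W1)] \emph{The corrector bound.} There are stationary solutions $\phi_i$ of \eqref{corrector} and stationary skew-symmetric matrix fields $\sigma_i$, all in $H^1_\loc(\R^d)$, such that $\nabla\cdot\sigma_i=a(e_i+\nabla\phi_i)-\bar ae_i$ and
\[
\fint_{B_1}|(\phi,\sigma)|^2=\Os(1).
\]
Here $(\nabla\cdot\sigma_i)_j=\sum_k\partial_k\sigma_{ijk}$, and $(\phi,\sigma)$ collects all components. See \cite[Theorem~2]{GNO21} for the result under a logarithmic Sobolev inequality, and \cite[Corollary~15]{FN} for the result under a spectral gap inequality.
\item[(W2)] \emph{The mean-value property} \cite[Theorem~1]{GNO20}, which builds on \cite{AL,AS}. There is $C_0=C_0(d,\lambda)$ with the following property. Let $r_*$ be the infimum of all $r>0$ such that
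\[
\frac1{R^2}\fint_{B_R}\Big|(\phi,\sigma)-\fint_{B_R}(\phi,\sigma)\Big|^2\leq\frac1{C_0}\qquad\text{for all }R\geq r.
\]
If $u$ is $a$-harmonic in $B_R$ and $r_*\leq r\leq R$, then $\fint_{B_r}|\nabla u|^2\lesssim\fint_{B_R}|\nabla u|^2$.
\end{itemize}
By the ergodic theorem, $\fint_{B_R}\phi_i$ converges almost surely to a shift-invariant limit, which is $\Os(1)$. We normalize $\phi_i$ so that this limit is zero. The choice of additive constant has no effect on $\nabla\theta_i$.

The following standard consequences are the form in which these results enter the proof of Theorem~\ref{thm1}.

\begin{lemma}
Assume (A1)--(A4). For each $x\in\R^d$ there is a random variable $\mathcal L(x)=\Os(1)$ such that, for all $R\geq1$ and all $a$-harmonic functions $u$ in $B_R(x)$,
\begin{equation}\label{lip}
|\nabla u(x)|\leq\frac{\mathcal L(x)}R\Big(\fint_{B_R(x)}u^2\Big)^{1/2}.
\end{equation}
Moreover, $\nabla\phi_i(x)=\Os(1)$ and, with a constant depending on $\gamma>0$,
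\begin{equation}\label{growth}
N_\gamma(|\phi_i|+|\nabla\phi_i|)=\Os(1).
\end{equation}
\end{lemma}

\begin{proof}
By stationarity we may take $x=0$, and we write $\rho=\rho(0)$. By (W1), $Y:=\sum_{k\geq0}2^{-k}\fint_{B_{2^k}}|(\phi,\sigma)|^2=\Os(1)$. Since $\fint_{B_R}|(\phi,\sigma)|^2\lesssim RY$ for $R\geq1$, we have $r_*\lesssim1+Y$. Put $r:=\min\{1+r_*,R/2\}\geq2\rho$. We use (R3) with Poincar\'e's inequality, enlarge the ball, and then use (W2) with Caccioppoli's inequality:
\[
|\nabla u(0)|^2\lesssim\fint_{B_{2\rho}}|\nabla u|^2\lesssim\Big(\frac r\rho\Big)^d\fint_{B_r}|\nabla u|^2\lesssim\Big(\frac{1+r_*}\rho\Big)^d\frac1{R^2}\fint_{B_R}u^2 .
\]
This proves \eqref{lip}.

Applying \eqref{sup} and (R3) to the $a$-harmonic function $y_i+\phi_i$, and using (W1), we find $Z:=\sup_{B_{1/2}}(|\phi_i|+|\nabla\phi_i|)=\Os(1)$. The balls $B_{1/2}(z)$ with $z\in d^{-1}\mathbb Z^d$ cover $\R^d$. By stationarity, for $q\geq(d+1)/\gamma$,
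\[
\en{N_\gamma(|\phi_i|+|\nabla\phi_i|)^q}\leq2^{\gamma q}\sum_z(1+|z|)^{-\gamma q}\en{Z^q}\lesssim2^{\gamma q}\en{Z^q}.
\]
This proves \eqref{growth}.
\end{proof}

\end{document}
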